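\documentclass[english]{amsart}

\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathscr{O}}

\begin{document}

\title[Generic Torelli for cubic threefold--K3 pairs]{A short proof of the generic Torelli theorem for cubic threefold--K3 pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aguilar, Green and Griffiths that a generic pair $(X,Y)$, with $X$ a cubic threefold and $Y$ an anticanonical K3 surface, is determined by the mixed Hodge structure on $H^3(X\setminus Y)$. It consists of one dimension count together with the classical Torelli theorems for $X$ and for $Y$, and it applies to every smooth $X$. An independent variational argument uses no global Torelli theorem and works with rational coefficients.
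\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Smooth cubic threefolds and polarized K3 surfaces have long been known to be determined by their Hodge structures \cite{ClG72,PSS71}. For a variety $X$ with a divisor $Y$, the natural invariant is the mixed Hodge structure, or MHS, of $X\setminus Y$. In this note a \emph{pair} $(X,Y)$ is a smooth complex cubic threefold $X$ with a smooth surface $Y\in|-K_X|$. The main theorem of Aguilar, Green and Griffiths \cite[Thm 1.2]{AGG24} says that the MHS on $H^3(X\setminus Y)$ determines a generic pair.

Our first goal is a short proof of that theorem in the form below. \emph{Generic} means in a non-empty Zariski open set, and \emph{very general} means outside countably many proper subvarieties.

\begin{thm}\label{thm:main}
Let $X$ be any smooth cubic threefold and let $Y\in|-K_X|$ be generic. If $(X',Y')$ is any pair such that $H^3(X\setminus Y,\Z)$ and $H^3(X'\setminus Y',\Z)$ are isomorphic as graded-polarized MHS, then $(X,Y)\cong(X',Y')$.

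The same holds for $(X,Y)$ generic among all pairs. For $(X,Y)$ very general, the isomorphism need not be assumed to respect the polarizations.
\end{thm}

By the classical theorems, the two graded pieces of the MHS give $X$ and $Y$ separately. They do not say how $Y$ sits in $X$. The surface $Y$ lies on a five-dimensional family of cubics, and two of these can be isomorphic while giving different pairs (Remark \ref{rem:example}). The point is to exclude this for generic $Y$, and a tangent space computation reduces it to the inequality $15+16>25+5$. The whole proof is in Section \ref{sec:cubic}.

The second goal is to show that the two classical theorems can be avoided at little cost. In Section \ref{sec:var}, which is not needed for Theorem \ref{thm:main}, we prove the following by differentiating one residue class.

\begin{thm}\label{thm:rational}
A very general pair $(X,Y)$ is determined among all pairs by the MHS on $H^3(X\setminus Y,\Q)$.
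\end{thm}

Let us compare with earlier work. Write $X=\{F=0\}$ and $Y=\{F=Q=0\}$, and let $J_F$ be the Jacobian ideal of $F$. The proof in \cite{AGG24} goes through a cubic form $C$ attached to the pair, its derivatives, the Mather--Yau theorem and a Macaulay2 computation. Wang \cite{W26} replaced that computation by an argument based on the strong Lefschetz property of the Jacobian ring. None of these ingredients appears in our proof of Theorem \ref{thm:main}.

The last step in \cite[\S4.5]{AGG24} recovers $Q$ from the ideal quotient $(J_{F,5}:Q)$. This space does not change when an element of $J_{F,2}$ is added to $Q$, a fact also used in \cite[\S3.1]{W26}, so a further argument is needed at that step. Section \ref{sec:cubic} bypasses the ambiguity and Section \ref{sec:var} removes it. The latter uses a third derivative, and we do not address the remark in \cite{AGG24} that $2$-jets of the period maps suffice. Appendix \ref{app} gives a brief proof of the other theorem stated in the introduction of \cite{AGG24}, the generic smoothness of $C$.

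For Torelli theorems for other log Calabi--Yau pairs see \cite{GHK15,L24}. A tangent space computation related to ours, for hyperplane sections of cubic threefolds, is in \cite{B25}.

\section{The cubic 3-fold}\label{sec:cubic}

\subsection{Notation}
Let $V$ be the space of linear forms on $\Pp^4$, so that $\dim V=5$ and $\dim S^2V=15$. Let $U\subset S^3V\times S^2V$ be the open set of those $(F,Q)$ for which $X=\{F=0\}$ is smooth and $Y=\{F=Q=0\}$ is a smooth complete intersection. Every pair arises in this way.

Put $J_{F,k}=J_F\cap S^kV$. The space $J_{F,3}$ is spanned by the $25$ products $x_i\,\partial F/\partial x_j$, and it is the tangent space at $F$ to the orbit $\GL(V)\cdot F$. Recall that a regular sequence of quadrics has no linear syzygies, since all its syzygies are generated by the Koszul ones.

\subsection{Cubics containing a fixed K3 surface}

\begin{lem}\label{lem:31}
If $F$ is a smooth cubic and $0\ne L\in V$, then
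$$\dim\,(J_{F,3}+L\cdot S^2V)\geq 31 .$$
\end{lem}

\begin{proof}
The partials of $F$ have no common zero on the hyperplane $\{L=0\}\cong\Pp^3$. So four general linear combinations of them restrict to a regular sequence of quadrics there. Hence the image of $J_{F,3}$ in $S^3V/L\cdot S^2V$ has dimension at least $4\cdot4=16$. Finally, $\dim L\cdot S^2V=15$.
\end{proof}

\begin{prop}\label{prop:key}
Let $F$ be a smooth cubic. For generic $Q\in S^2V$, no cubic $F+QL$ with $0\neq L\in V$ lies in $\GL(V)\cdot F$.
\end{prop}

\begin{proof}
Consider the locally closed set
$$Z=\{(Q,L)\in S^2V\times V\mid L\neq0,\ F+QL\in\GL(V)\cdot F\},$$
and suppose that the projection $Z\to S^2V$ is dominant. By generic smoothness, its differential is surjective at some smooth point $(Q,L)$ of $Z$. The cubic $F'=F+QL$ is smooth, since it lies in the orbit of $F$.

For every $P\in S^2V$ there is then an $M\in V$ such that $(P,M)$ is tangent to $Z$. Its image $PL+QM$ is tangent to the orbit at $F'$, so it lies in $J_{F',3}$. Therefore
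$$J_{F',3}+L\cdot S^2V\ \subseteq\ J_{F',3}+Q\cdot V .$$
The left side has dimension at least $31$ by Lemma \ref{lem:31}, and the right side has dimension at most $25+5$. This is a contradiction.
\end{proof}

\subsection{Generic Torelli theorem for pairs}
Let $h\in H^2(Y,\Z)$ be the hyperplane class. The Gysin sequence
$$0\to H^3(X,\Z)\to H^3(X\setminus Y,\Z)\to H^2(Y,\Z)(-1)\xrightarrow{\ \cdot h\ }H^4(X,\Z)\cong\Z$$
gives $\Gr^W_3=H^3(X,\Z)$ and $\Gr^W_4=h^\perp(-1)$, polarized by the intersection forms. We use the following classical results. The third is needed only to dispense with polarizations.

\begin{enumerate}
\item[(i)] Two smooth cubic threefolds whose polarized Hodge structures $H^3(\,\cdot\,,\Z)$ are isomorphic are themselves isomorphic \cite[Thm 13.11]{ClG72}. They are then projectively equivalent, since $\Pic X=\Z\cdot\Oo_X(1)$.
\item[(ii)] A Hodge isometry between the lattices $H^2(\,\cdot\,,\Z)$ of two K3 surfaces which takes an ample class to an ample class is induced by an isomorphism of the surfaces \cite{PSS71}, \cite[Ch.~7, Thm 5.3]{H16}.
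\item[(iii)] For a very general pair, the Hodge structures $H^3(X,\Q)$ and $h^\perp\otimes\Q$ have only scalar endomorphisms. This is the usual consequence of big monodromy for complete intersections \cite{B86,PeS03}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $(F,Q)\in U$ with $Q$ as in Proposition \ref{prop:key}. Suppose that the polarized graded pieces for $(X',Y')$ are isomorphic to those for $(X,Y)$.

The lattice $H^2(Y,\Z)$ is unimodular, and $h$ is primitive with $h^2=6$. So $H^2(Y,\Z)$ is obtained from $\Z h\oplus h^\perp$ by gluing the two discriminant groups, both cyclic of order $6$ \cite[Ch.~14]{H16}. The only automorphisms of $\Z/6$ are $\pm1$. Thus, after a possible change of sign, the Hodge isometry $h^\perp\to h'^\perp$ extends to a Hodge isometry $H^2(Y,\Z)\to H^2(Y',\Z)$ taking $h$ to $h'$. By (ii) we get $(Y,\Oo_Y(1))\cong(Y',\Oo_{Y'}(1))$. Both surfaces are embedded by complete linear systems, so after moving $(X',Y')$ by a projective transformation we have $Y'=Y$.

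The cubics vanishing on $Y$ form the space $\C F+Q\cdot V$. As $X'$ is irreducible, it has an equation $F'=F+QL$ with $L\in V$. By (i), $F'\in\GL(V)\cdot F$. Proposition \ref{prop:key} gives $L=0$, that is, $(X',Y')=(X,Y)$.

The set of $(F,Q)\in U$ for which the conclusion of Proposition \ref{prop:key} fails is constructible, and its fibre over each $F$ is not dense. So it is not dense in $U$, which proves the second assertion.

Finally, let $(X,Y)$ be very general. By (iii), any isomorphism of MHS multiplies each of the two intersection forms by a rational number. Over $\Z$ this number is $\pm1$, because the discriminants are the same for both pairs. It is $1$ by the Hodge--Riemann relations.
\end{proof}

\begin{rem}\label{rem:example}
The graded pieces do not determine every pair, so Theorem \ref{thm:main} is not a formal consequence of (i) and (ii). Let $X$ have no non-trivial automorphism. By Bertini's theorem, choose $v\in V^*$ such that $\{F=\partial_vF=0\}$ is smooth. Choose $L\neq0$ with $L(v)=0$, and put $g_t(x)=x+tL(x)v$. Then $F\circ g_t=F+tLQ_t$ with $Q_t=\partial_vF+O(t)$.

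For small $t\ne0$, the surface $Y=\{F=Q_t=0\}$ is smooth and lies on both $X$ and $X'=g_t^{-1}X$. The only isomorphism $X'\to X$ is $g_t$. It has infinite order, so it cannot preserve the polarized K3 surface $Y$. Hence $(X,Y)\not\cong(X',Y)$.
\end{rem}

\section{A variational proof}\label{sec:var}

Here we use neither (i) nor (ii). The passage to infinitesimal data and the recovery of $F$ follow Carlson--Griffiths \cite{CG80}; see also \cite{V22}. The recovery of $Q$ modulo $J_F$ corresponds to the cubic form of \cite{AGG24}. What we add is the computation that determines $Q$ itself.

\subsection{Residues}
For $u=(F,Q)\in U$ let $H_u=H^3(X\setminus Y,\C)$, with Hodge filtration $\Fil^\bullet$. Let $\Omega$ be the standard generator of $H^0(K_{\Pp^4}(5))$ and put
$$\omega=\Res_X\frac{\Omega}{FQ},\qquad \eta_L=\Res_X\frac{L\,\Omega}{F^2}\quad(L\in V).$$
The class $\omega$ spans $\Fil^3H_u$, and $L\mapsto\eta_L$ identifies $V$ with $H^{2,1}(X)\subset W_3H_u$ \cite{G69}. The Gauss--Manin derivative $\nabla_{(G,P)}$ in a direction $(G,P)\in S^3V\times S^2V$ is computed by differentiating under the residue. In particular
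\begin{equation}\label{eq:leaf}
\nabla_{(QL,0)}\,\omega=-\eta_L .
\end{equation}

We recall three facts about a smooth cubic $F$; see \cite{CG80,CMSP17}.
\begin{enumerate}
\item[(a)] (Macaulay) Multiplication in $S^\bullet V/J_F$ pairs degrees $k$ and $5-k$ perfectly into $S^5V/J_{F,5}\cong\C$. So a form $P$ of degree at most $4$ with $P\cdot V\subset J_F$ lies in $J_F$.
\item[(b)] The intersection number $\langle\nabla_{(G,P)}\eta_L,\eta_M\rangle$ is the class of $GLM$ in $S^5V/J_{F,5}$, for a suitable identification of this space with $\C$. By (a), $J_{F,2}$ therefore consists of the quadrics $\sum L_iM_i$ such that $\sum\langle\nabla\eta_{L_i},\eta_{M_i}\rangle$ vanishes in all directions.
\item[(c)] If $F$ is generic, every cubic $F'$ with $J_{F',2}=J_{F,2}$ is a multiple of $F$ \cite[\S4(b)]{CG80}, \cite{W15}.
\end{enumerate}

The next lemma is infinitesimal Torelli for log Calabi--Yau pairs (cf.\ \cite[\S2.5]{AGG24}), with the scale of $\omega$ taken into account.

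\begin{lem}\label{lem:inf}
If $\nabla_{(G,P)}\omega=0$, there is a linear vector field $A$ on $V^*$ such that $G=A(F)$ and $P=A(Q)-\tr(A)\,Q$.
\end{lem}

\begin{proof}
The class of $\nabla_{(G,P)}\omega$ in $\Fil^2/\Fil^3=H^1(\Omega_X^2(\log Y))$ is the contraction of $\omega$ with the Kodaira--Spencer class in $H^1(T_X(-\log Y))$. Since $\omega$ trivializes $\Omega^3_X(\log Y)$, contraction is an isomorphism $T_X(-\log Y)\to\Omega^2_X(\log Y)$. So the first order deformation of the pair is trivial. As $H^1(\Oo_X)=0$, it comes from an infinitesimal projective transformation. Thus $G=A(F)$ and $P=A(Q)+bQ$, where any multiple of $F$ has been absorbed into $A$ by Euler's formula.

A linear map $g$ multiplies $\Omega$ by $\det g$, so $\nabla_{(A(F),A(Q))}\omega=-\tr(A)\,\omega$. Also $\nabla_{(0,Q)}\omega=-\omega$. Hence $b=-\tr(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rational}}

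\subsubsection{Spreading out}
Trivialize the local system $H$ on the universal cover $\widetilde U$. For each of the countably many rational automorphisms $\gamma$ of its fibre, consider the set of $(u,u')\in\widetilde U\times\widetilde U$ such that $\gamma\colon H_u\to H_{u'}$ is an isomorphism of MHS. This set is analytic, hence a countable union of complex submanifolds. By Sard's theorem, almost every $u$ is a regular value of the first projection on all of these submanifolds.

Fix such a $u$ which also satisfies (iii) and (c). Any isomorphism of rational MHS $H_u\cong H_{u'}$ then extends near $u$ to a flat isomorphism of variations $\gamma\colon H\to\varphi^*H$, where $\varphi(F,Q)=(F',Q')$ is holomorphic and $\varphi(u)=u'$. By (iii), $\gamma$ preserves the intersection form on $W_3$ up to a constant. We mark the classes belonging to $(F',Q')$ with a prime.

\subsubsection{Recovering $F$}
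After a linear change of coordinates in $(F',Q')$, depending holomorphically on $(F,Q)$, we have $\gamma\eta_L=\lambda\eta'_L$ for all $L$, with $\lambda$ a nowhere vanishing function. Since $\gamma$ is flat and $H^{2,1}$ is isotropic, (b) gives $J_{F',2}\subseteq J_{F,2}$. Both spaces have dimension $5$, so by (c) we may rescale to get $F'=F$.

Now $\lambda$ is an eigenvalue of a flat automorphism of $H^3(X,\C)$, so it is constant. Divide $\gamma$ by $\lambda$, and then rescale $Q'$. We arrive at
$$F'=F,\qquad \gamma\eta_L=\eta_L,\qquad \gamma\omega=\omega' .$$

\subsubsection{Recovering $Q$}
For $L\in V$, let a dot denote the derivative along the vector field $\dot F=QL$, $\dot Q=0$ on $U$. Differentiate $\gamma\omega=\omega'$ and use \eqref{eq:leaf} for both pairs:
$$\nabla_{(QL,\dot Q')}\,\omega'=-\eta_L=\nabla_{(Q'L,0)}\,\omega' .$$
By Lemma \ref{lem:inf} there is an $A$ with
$$(Q-Q')L=A(F),\qquad \dot Q'=A(Q')-\tr(A)\,Q' .$$
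Since $L$ is arbitrary, (a) shows that $Q-Q'=\partial_vF$ for a unique $v\in V^*$, which depends holomorphically on $(F,Q)$. The partials of $F$ have no linear syzygies, so $A=L\partial_v$ and $\tr(A)=L(v)$.

Differentiating $Q'=Q-\partial_vF$ gives a second expression, $\dot Q'=-\partial_v(QL)-\partial_{\dot v}F$. Comparing the two, we find
$$L\,\ell+\partial_{\dot v+L(v)v}F=0,\qquad\text{where }\ \ell=\partial_v(Q+Q')=2\partial_vQ-\partial_v^2F\in V.$$
This holds for every $L$, so $\ell=0$ by (a), and then $\dot v=-L(v)v$. Now differentiate the identity $\ell=0$:
$$0=2\partial_{\dot v}Q-2\partial_{\dot v}\partial_vF-\partial_v^2(QL)=-2L(v)\,\ell-2Q(v)\,L .$$
Thus $Q(v)=0$. The equation $\ell=0$ says that $F$ and $Q$ have the same differential at $v$, so Euler's formula gives $3F(v)=2Q(v)=0$. If $v$ were non-zero, $[v]$ would be a singular point of $Y$. Hence $v=0$ and $Q'=Q$.

\subsubsection{The exceptional set}
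We have proved the theorem for $u$ outside a set of measure zero. The locus of Hodge classes in an admissible variation of MHS is a countable union of algebraic varieties \cite{BPS10}. Applying this to $\Hom(H_u,H_{u'})$ on $U\times U$ shows that the exceptional $u$ form a countable union of constructible sets. Each of these has measure zero, so it lies in a proper subvariety. \qed

\appendix
\section{Smoothness of the cubic form}\label{app}

The cubic form $C$ of \cite{AGG24} is obtained by composing multiplication by $Q$, as a map $H^{2,1}(X)\to H^1(T_X)$, with the differential of the period map of $X$. By (b), it is $C(L)=QL^3\in S^5V/J_{F,5}$. The following is \cite[Thm 1.1]{AGG24}. It was proved there by computer, and in \cite{W26} by degeneration to a nodal cubic.

\begin{prop}
For a generic pair, $C$ is smooth.
\end{prop}

\begin{proof}
The condition is open, so it suffices to find one smooth $F$ and one $Q$ for which it holds. Write $L=\sum y_ix_i$. By (a), as $Q$ varies, $C$ runs through all cubics in $y$ that are annihilated by the partials of $F$, viewed as differential operators.

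For the Klein cubic $F=\sum_{i\in\Z/5}x_i^2x_{i+1}$, these operators are $\partial_i^2+2\partial_{i+1}\partial_{i+2}$. They annihilate the five cubics
$$y_j^3-3y_jy_{j+1}y_{j+2}+3y_{j-1}^2y_{j+2},\qquad j\in\Z/5 .$$
Modulo $3$ these are the $y_j^3$, so their resultant is congruent to $1$ modulo $3$, and they have no common zero. By Bertini's theorem, a general linear combination of them is smooth.
\end{proof}

\end{document}
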